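\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Distance estimates for multipliers]{Multipliers on the
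Drury--Arveson space: inner transfer functions and hyperreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplier algebras of the Hardy space and of the Fock space are
hyperreflexive: an operator which nearly preserves all their invariant
subspaces is near a multiplier. We show that this fails for the
Drury--Arveson space in every dimension $d\ge 2$, and for the Dirichlet
space. We determine exactly when it holds for a regular unitarily
invariant complete Pick kernel restricted to a homogeneous variety.
We also show that the distance estimate is restored, with constant $2$,
for every complete Pick space $\cH$ once the invariant subspaces of
$\cH\oplus\cH$ are admitted. Both results are obtained by lifting
invariant subspaces to the Fock space, where they are represented by
transfer functions of unitary colligations.
\end{abstract}

\maketitle

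\section{Introduction}\label{S:intro}

Since Arveson's distance formula for nest algebras \cite{Arv75}, a good
deal of work has gone into deciding which operator algebras are
determined quantitatively by their invariant subspaces; see
\cite{Ber, Dav, DP, FK, KP} for positive results and \cite{DPow, KL} for
counterexamples. Two of the main positive results concern multipliers,
on the Hardy space of the disk and on the Fock space. The Drury--Arveson
space lies between these two spaces and is the model space for commuting
row contractions \cite{Arv98}. To our knowledge the question for its
multiplier algebra has remained open in every dimension $d\ge2$. We
settle it here. We begin with the definitions and with the two known
cases.

Let $\cL(\cH)$ be the algebra of bounded operators on a Hilbert space
$\cH$. For a weak-$*$ closed subspace $\cS\subset\cL(\cH)$, an operator
$T\in\cL(\cH)$ and an integer $r\ge1$, put
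\begin{equation}\label{beta}
\beta_r(T;\cS)=\sup\bigl\{\dist\bigl((T\otimes I_r)F,\,(\cS\otimes I_r)F\bigr)
\colon F\in\cH\otimes\C^r,\ \|F\|\le1\bigr\}.
\end{equation}
Clearly $\beta_r(T;\cS)\le\dist(T,\cS)$. If $\cS$ is a unital algebra, then
\[
\beta_1(T;\cS)=\sup_{\cM}\|(I-P_{\cM})TP_{\cM}\|,
\]
where $\cM$ runs over the closed $\cS$-invariant subspaces and $P_{\cM}$
is the orthogonal projection onto $\cM$. The space $\cS$ is
\emph{reflexive} if $\beta_1(T;\cS)=0$ forces $T\in\cS$. It is
\emph{hyperreflexive} if there is a constant $\kappa$ such that
\begin{equation}\label{hyper}
\dist(T,\cS)\le\kappa\,\beta_1(T;\cS)
\end{equation}
for all $T\in\cL(\cH)$. Both properties are invariant under similarity.

For a reproducing kernel Hilbert space $\cH$ we write $\Mult(\cH)$ for the
algebra of bounded multiplication operators $M_\varphi$ on $\cH$. This
algebra is always reflexive, because the kernel functions are
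eigenvectors of the adjoints. For the Hardy space Davidson \cite{Dav}
proved much more.

\begin{theorem}\label{T:disk}
The algebra $\Mult(H^2(\D))$ satisfies \eqref{hyper} with $\kappa=19$.
\end{theorem}

Let $\cF_d$ be the free semigroup on $d$ letters. The Fock space
$H^2(\cF_d)$ consists of the formal power series
$\sum_{\alpha\in\cF_d}f_\alpha z^\alpha$ in noncommuting indeterminates
$z_1,\dots,z_d$ with square-summable coefficients. The next theorem is due
to Davidson and Pitts \cite{DP}, and the constant to Bercovici \cite{Ber}.

\begin{theorem}\label{T:fock}
For $d\ge2$ the algebra of left multipliers of $H^2(\cF_d)$ satisfies
\eqref{hyper} with $\kappa=3$.
\end{theorem}

Fuller and Kennedy \cite{FK} went on to prove hyperreflexivity for the
weakly closed algebra generated by any row isometry.

The Drury--Arveson space $H^2_d$ is the space on the unit ball
$\B^d\subset\C^d$ with kernel $(1-\langle\lam,\omega\rangle)^{-1}$. Its
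multiplier algebra is a quotient of the algebra in Theorem \ref{T:fock}
\cite{DP2}, and for $d=1$ it is the algebra in Theorem \ref{T:disk}. It
shares with them a Beurling--Lax theorem \cite{Arv00, MT} and the
factorization of weak-$*$ continuous functionals \cite{DH}. Nevertheless,
we prove that \emph{$\Mult(H^2_d)$ is not hyperreflexive for any
$d\ge2$}. Estimate \eqref{hyper} already fails for operators of rank one.
The same is true for the Dirichlet space, and for the restriction of
$H^2_d$ to any homogeneous variety of dimension at least two. On the other
hand, we prove that
\[
\dist(T,\Mult(\cH))\le2\,\beta_2(T;\Mult(\cH))
\]
for every complete Pick space $\cH$. Thus two is exactly the multiplicity
at which a distance estimate for $\Mult(H^2_d)$ becomes true.

Ball, Bolotnikov and Fang
\cite{BBF} treat a backward-shift-invariant space of formal power
series as the state space of a colligation. A shift-invariant subspace of
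the Fock space is then the range of the transfer function of that
colligation. We apply this form of the Beurling--Lax theorem to lifts of
commutative invariant subspaces.
For the negative result, the feedthrough operator of the colligation
measures the projection of the constants onto the subspace, and the
transfer function supplies a contractive multiplier by which certain
polynomials of high degree can almost be divided. For the positive result,
the point is that a singly generated subspace of the Fock space has a
one-dimensional input space. The factorization which follows from this
was found by Jury and Martin \cite{JM}. We combine it with Hartz's
column--row theorem \cite{Har} and an averaging argument.

Section \ref{S:fock} collects the facts on the Fock space and on complete
Pick spaces that we use. Section \ref{S:high} introduces the unitarily
invariant spaces and estimates products of two functions of high degree.
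Section \ref{S:fail} derives a uniform inequality for invariant subspaces
(Theorem \ref{T:uniform}) and determines when the analogue of Theorem
\ref{T:disk} holds (Theorem \ref{T:main} and Corollary \ref{C:main}).
The estimate in multiplicity two is proved in Section \ref{S:two}
(Theorem \ref{T:two}).

\section{Inner multipliers on the Fock space and complete Pick
spaces}\label{S:fock}

The results of this section are known. Let $1\le e\le\infty$, let $\cY$ be
a Hilbert space, and let $H^2_{\cY}(\cF_e)$ be the Fock space on $e$
letters with coefficients in $\cY$. The shifts $S_j\colon f\mapsto fz_j$
are isometries with orthogonal ranges. A series $\theta$ with coefficients
in $\cL(\cU,\cY)$ is \emph{inner} if left multiplication by $\theta$ is an
isometry $M_\theta\colon H^2_{\cU}(\cF_e)\to H^2_{\cY}(\cF_e)$.

We need Popescu's Beurling--Lax theorem \cite{Pop} in the realization form
of \cite[Theorems 5.1 and 5.2]{BBF}. We include a proof, since our alphabet
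may be infinite.

\begin{theorem}\label{T:BL}
Let $\cN\subset H^2_{\cY}(\cF_e)$ be a nonzero closed shift-invariant
subspace. Put $\cX=\cN^\perp$ and $\cU=\cN\ominus\bigoplus_jS_j\cN$. Then
$f\mapsto((S_j^*f)_j,f_\emptyset)$ restricts to a unitary colligation
\[
\begin{bmatrix}A&B\\C&D\end{bmatrix}\colon
\begin{bmatrix}\cX\\ \cU\end{bmatrix}\to
\begin{bmatrix}\cX^e\\ \cY\end{bmatrix}.
\]
Its transfer function
$\theta(z)=D+\sum_{\alpha,j}CA^\alpha B_j\,z^\alpha z_j$ is inner, and
$\cN=\theta\cdot H^2_{\cU}(\cF_e)$. If $\cN$ is generated by one vector,
then $\dim\cU=1$.
\end{theorem}

\begin{proof}
The map $f\mapsto((S_j^*f)_j,f_\emptyset)$ is unitary from
$H^2_{\cY}(\cF_e)$ onto $H^2_{\cY}(\cF_e)^e\oplus\cY$, and it carries
$\bigoplus_jS_j\cN$ onto $\cN^e\oplus0$. Passing to orthogonal complements
gives the colligation. For $u\in\cU$, the vector $CA^\alpha B_ju$ is the
coefficient of $z^\alpha z_j$ in $u$, so that $\theta(z)u=u(z)$. Iteration
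of $\cN=\cU\oplus\bigoplus_j\cN z_j$ gives
\[
\cN=\bigoplus_{|\alpha|<n}\cU z^\alpha\oplus\bigoplus_{|\alpha|=n}\cN z^\alpha .
\]
The series in the last summand have no terms of degree less than $n$.
Hence $\cN=\bigoplus_\alpha\cU z^\alpha$, which says that $M_\theta$ is an
isometry with range $\cN$. If $F$ generates $\cN$, then $P_{\cU}F$ spans
$\cU$, because $Fz^\alpha\perp\cU$ for $\alpha\ne\emptyset$.
\end{proof}

The state space $\cX$ is the de Branges--Rovnyak space $\cH(K_\theta)$ of
\cite{BBF}.

By a \emph{complete Pick space} we mean a reproducing kernel Hilbert space
$\cH$ on a set $\Omega$ whose kernel has the form
\[
k(x,y)=\frac1{1-\langle b(x),b(y)\rangle}.
\]
Here $b=(b_j)$ maps $\Omega$ into the open unit ball of $\C^e$ (of
$\ell^2$ if $e=\infty$), and $b(x_0)=0$ for some $x_0\in\Omega$. By
\cite{AM} this covers all separable spaces with a normalized irreducible
complete Nevanlinna--Pick kernel. For $F\in H^2_{\cY}(\cF_e)$ put
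\[
(\Pi F)(x)=\sum_\alpha F_\alpha\,b(x)^\alpha .
\]
Since $\sum_\alpha b(x)^\alpha\overline{b(y)^\alpha}=k(x,y)$, the series
converges absolutely and $\Pi$ is a coisometry onto $\cH\otimes\cY$. In the
scalar case $\Pi^*1=1$, as $1=k(\cdot,x_0)$.

Evaluation at $b(x)$ respects products. So if $\theta$ is inner with input
space $\C$, then $\Pi M_\theta=M_{\Pi\theta}\Pi$, and $\Pi\theta$ is a
contractive multiplier from $\cH$ to $\cH\otimes\cY$. In the same way
$\Pi S_j=M_{b_j}\Pi$, and each $b_j$ is a contractive multiplier. An
\emph{invariant subspace} of $\cH$ will mean a closed subspace invariant
under $\Mult(\cH)$.

Part (1) of the next statement is contained in \cite{MT}, and part (2) is
from \cite{JM}.

\begin{corollary}\label{C:lift}
Let $\cH$ be a complete Pick space.
\begin{enumerate}
\item Every invariant subspace $\cM$ of $\cH$ contains a contractive
multiplier $\varphi$ with $\varphi(x_0)=\|P_{\cM}1\|$. In particular
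$\|\varphi\|\le1$ and $|\varphi|\le1$ on $\Omega$.
\item If $f_1,f_2,\ldots\in\cH$ and $\sum_i\|f_i\|^2\le1$, then
$f_i=\varphi_if$, where $\|f\|\le1$ and the $\varphi_i$ are multipliers
with $\sum_iM_{\varphi_i}^*M_{\varphi_i}\le I$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may assume that $P_{\cM}1\ne0$. Apply Theorem \ref{T:BL} to the
shift-invariant subspace $\cN=\Pi^{-1}\cM=\ker\Pi\oplus\Pi^*\cM$. Then
\begin{equation}\label{feed}
\|P_{\cM}1\|=\|P_{\cN}1\|=\|M_\theta^*1\|=\|D\|.
\end{equation}
Put $u=D^*1/\|D\|$. The scalar series $\theta u$ is inner, lies in $\cN$,
and has constant term $\|D\|$. Take $\varphi=\Pi(\theta u)$.

(2) We may assume that $F=(f_i)\in\cH\otimes\ell^2$ is nonzero. Apply
Theorem \ref{T:BL} to the subspace generated by $\Pi^*F$. We get
$\Pi^*F=\theta G$, where $\theta$ is inner with input space $\C$ and
$\|G\|=\|F\|$. Take $f=\Pi G$ and $(\varphi_i)=\Pi\theta$.
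\end{proof}

Finally we record Hartz's theorem \cite{Har}, which is used only in
Section \ref{S:two}.

\begin{theorem}\label{T:hartz}
If multipliers $\varphi_1,\varphi_2,\ldots$ of a complete Pick space
satisfy $\sum_iM_{\varphi_i}^*M_{\varphi_i}\le I$, then
$\sum_iM_{\varphi_i}M_{\varphi_i}^*\le I$.
\end{theorem}

\section{Unitarily invariant kernels: multiplication in high
degrees}\label{S:high}

Let $1\le d<\infty$. We call a kernel on $\B^d$ \emph{regular} if
\begin{equation}\label{kernel}
k(\lam,\omega)=\frac1{1-\sum_{n\ge1}c_n\langle\lam,\omega\rangle^n}
=\sum_{n\ge0}a_n\langle\lam,\omega\rangle^n,
\end{equation}
where $c_n\ge0$, $c_1>0$, $\sum c_n\le1$ and $a_n/a_{n+1}\to1$. Standard
examples are $a_n=(n+1)^{-\sigma}$ with $\sigma\ge0$; see \cite{AMbook}.
The choice $\sigma=0$ gives $H^2_d$, and $\sigma=d=1$ gives the Dirichlet
space.

In this section and the next, $\cH$ is the space with a regular kernel
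$k$. It is a complete Pick space with $x_0=0$. The components of $b$ may
be taken to be multiples of monomials, among them $\sqrt{a_1}\,\lam_j$.
Let $\|\cdot\|_0$ denote the norm of $H^2_d$. If $f=\sum f_n$ is the
homogeneous expansion of $f\in\cH$, then
\begin{equation}\label{norm}
\|f\|^2=\sum_n a_n^{-1}\|f_n\|_0^2 .
\end{equation}
The recursion $a_n=\sum_{s=1}^nc_sa_{n-s}$ shows that $0<a_n\le1$. Put
\[
\rho_j=1-\sum_{s=1}^jc_s,\qquad \mu=\sum_{j\ge0}\rho_j\in[1,\infty].
\]

\begin{lemma}\label{L:renewal}
We have
\[
\limsup_{n,m\to\infty}\frac{a_na_m}{a_{n+m}}\le\frac1\mu
\qquad\text{and}\qquad\lim_{n\to\infty}a_n=\frac1\mu .
\]
\end{lemma}

\begin{proof}
The number $a_{n+m}$ is the sum of the products $c_{s_1}\cdots c_{s_p}$
over all ordered decompositions $s_1+\dots+s_p=n+m$. For $m\ge1$, group
these by the largest partial sum $n-j$ which does not exceed $n$. This gives
\[
a_{n+m}=\sum_{j=0}^na_{n-j}\sum_{s=j+1}^{m+j}c_sa_{m+j-s}
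=\sum_{j=0}^na_{n-j}\Bigl(a_{m+j}-\sum_{s=1}^jc_sa_{m+j-s}\Bigr).
\]
All terms of the outer sum are nonnegative, and the $j$-th term divided by
$a_na_m$ tends to $\rho_j$. The first assertion follows.

If $\mu=\infty$, then $a_n^2\le a_n^2/a_{2n}\to0$. If $\mu<\infty$, then
$\sum c_s=1$ and $\sum sc_s=\mu$. Since also $c_1>0$, the relation
$a_n\to1/\mu$ is the renewal theorem of \cite{EFP}.
\end{proof}

Let $\cH_{\ge K}$ be the subspace of functions with no terms of degree less
than $K$. The unitary $f_n\mapsto\sqrt{a_n}f_n$ from $H^2_d$ to $\cH$
identifies $M_{\lam_j}$ on $\cH$ with a compact perturbation of
$M_{\lam_j}$ on $H^2_d$. By \cite[Section 5]{Arv98}, the images of these
operators in the Calkin algebra are commuting normal elements with joint
spectrum $\partial\B^d$. Consequently, for polynomials $q_1,\dots,q_N$,
\begin{equation}\label{essnorm}
\lim_{K\to\infty}\ \sup_{\psi\in\cH_{\ge K},\ \|\psi\|\le1}\
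\sum_i\|q_i\psi\|^2\le\max_{\partial\B^d}\sum_i|q_i|^2 .
\end{equation}

Now fix unit vectors $\zeta_1,\dots,\zeta_N\in\C^d$, no two of which are
proportional. Put $\ell_i(\lam)=\langle\lam,\zeta_i\rangle$, and let
$\gamma_n$ be the norm of the matrix
$[\langle\zeta_j,\zeta_i\rangle^n]_{i,j=1}^N$. These matrices tend to the
identity, so $\gamma_n\to1$.

\begin{lemma}\label{L:row}
For $\chi_1,\dots,\chi_N\in H^2_d$ we have
$\|\sum_i\ell_i^n\chi_i\|_0^2\le\gamma_n\sum_i\|\chi_i\|_0^2$. Moreover
$\sum_i|\ell_i|^{2n}\le\gamma_n$ on the closed ball.
\end{lemma}

\begin{proof}
Use the coisometry $\Pi\colon H^2(\cF_d)\to H^2_d$. Let
$L_i=(\sum_j\overline{\zeta_{i,j}}z_j)^n$ and $F_i=\Pi^*\chi_i$. A word of
length at least $n$ splits in only one way into $n$ initial letters and a
remainder. Hence
\[
\Bigl\|\sum_iL_iF_i\Bigr\|^2
=\sum_{i,j}\langle\zeta_j,\zeta_i\rangle^n\langle F_i,F_j\rangle
\le\gamma_n\sum_i\|\chi_i\|_0^2 .
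\]
Applying $\Pi$ gives the first assertion. The second follows because the
values of a row multiplier are bounded by its multiplier norm.
\end{proof}

Let $\Gamma$ be the union of the $N$ circles $\{t\zeta_i\colon|t|=1\}$, and
let $\nu$ be arc length on $\Gamma$, normalized to have mass one. A
\emph{trigonometric polynomial} on $\Gamma$ is a function of the form
$u(t\zeta_i)=\sum_{|s|\le L}u_{i,s}t^s$. For $n\ge L$ we associate with it
the analytic polynomial
\begin{equation}\label{En}
E_nu=\Bigl(\frac{a_n}N\Bigr)^{1/2}\sum_{i=1}^N\sum_{|s|\le L}
u_{i,s}\,\ell_i^{\,n+s}.
\end{equation}
The next two results describe the product of $E_nu$ with a function of low
degree and with a function of high degree.

\begin{lemma}\label{L:low}
For a trigonometric polynomial $u$ and an analytic polynomial $q$,
\[
\|E_nu\|\to\|u\|_{L^2(\nu)}\qquad\text{and}\qquad\|qE_nu-E_n(qu)\|\to0 .
\]
\end{lemma}

\begin{proof}
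The vectors $\sqrt{a_n}\,\ell_i^{n+s}$ with different $s$ are orthogonal.
For fixed $s$ their inner products are
$(a_n/a_{n+s})\langle\zeta_j,\zeta_i\rangle^{n+s}\to\delta_{ij}$. This
proves the first assertion.

For the second it suffices, by induction, to take $q=\lam_j$. Write
$\lam_j=\zeta_{i,j}\ell_i+\ell_i'$, where $\ell_i'$ is a linear form
orthogonal to $\ell_i$ and $\|\ell_i'\|_0\le1$. Then
\[
\lam_jE_nu-E_n(\lam_ju)=(a_n/N)^{1/2}\sum_{i,s}u_{i,s}\,\ell_i'\ell_i^{n+s}.
\]
By unitary invariance, $\|\ell_i'\ell_i^m\|_0^2\le1/(m+1)$. The right side
therefore tends to zero by \eqref{norm}.
\end{proof}

\begin{proposition}\label{P:high}
For every trigonometric polynomial $u$,
\[
\limsup_{n,K\to\infty}\ \sup_{\psi\in\cH_{\ge K},\ \|\psi\|\le1}
\|\psi E_nu\|\le\frac{\|u\|_\infty}{\sqrt{N\mu}} .
\]
\end{proposition}

\begin{proof}
Fix an integer $p\ge1$, and put
\[
q_i=\ell_i^{\,p}\sum_{|s|\le L}u_{i,s}\ell_i^{L+s},\qquad n'=n-L-p .
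\]
By the maximum principle, $|q_i|\le\|u\|_\infty|\ell_i|^p$ on the closed
ball. So Lemma \ref{L:row} gives
\begin{equation}\label{qi}
\max_{\partial\B^d}\sum_i|q_i|^2\le\gamma_p\|u\|_\infty^2 .
\end{equation}
For $\psi\in\cH_{\ge K}$ we have
$\psi E_nu=(a_n/N)^{1/2}\sum_i\ell_i^{n'}q_i\psi$. Let $\chi_{i,m}$ be the
homogeneous component of degree $m$ of $q_i\psi$; it vanishes for $m<K$.
By \eqref{norm} and Lemma \ref{L:row},
\begin{align*}
\|\psi E_nu\|^2
&=\frac{a_n}N\sum_{m\ge K}\frac1{a_{n'+m}}
\Bigl\|\sum_i\ell_i^{n'}\chi_{i,m}\Bigr\|_0^2\\
&\le\frac{\gamma_{n'}}N\cdot\frac{a_n}{a_{n'}}\cdot
\sup_{m\ge K}\frac{a_{n'}a_m}{a_{n'+m}}\cdot\sum_i\|q_i\psi\|^2 .
\end{align*}
Take the supremum over $\|\psi\|\le1$ and let $n,K\to\infty$. By Lemma
\ref{L:renewal}, \eqref{essnorm} and \eqref{qi}, the upper limit is at most
$\gamma_p\|u\|_\infty^2/(N\mu)$. It remains to let $p\to\infty$.
\end{proof}

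\section{Invariant subspaces and failure of the distance
estimate}\label{S:fail}

We keep the notation of Section \ref{S:high} and consider the polynomials
\[
h_n=E_n1=(a_n/N)^{1/2}(\ell_1^n+\dots+\ell_N^n),\qquad\|h_n\|\to1 .
\]
It is known from \cite{Arv00, GRS} that a \emph{fixed} nonzero invariant
subspace of $H^2_d$ contains, in an averaged sense, almost all of the space
in high degrees. We need a statement of this kind which is uniform in the
subspace.

\begin{theorem}\label{T:uniform}
If $R$ is a real number with $1<R\le N\mu$, then
\begin{equation}\label{uniform}
\limsup_{n\to\infty}\ \sup_{\cM}\ \|P_{\cM}1\|\,\dist(h_n,\cM)
\le\frac2{\sqrt{\log R}},
\end{equation}
where $\cM$ runs over all invariant subspaces of $\cH$.
\end{theorem}

\begin{proof}
Choose a sequence of indices $n$ and subspaces $\cM_n$ along which the
upper limit is attained. Let $\varphi_n\in\cM_n$ be given by Corollary
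\ref{C:lift}(1). After passing to a subsequence we may assume that
\[
\|P_{\cM_n}1\|\to\varepsilon,\qquad\dist(h_n,\cM_n)\to\delta,
\]
and that $\varphi_n\to\varphi$ locally uniformly on $\B^d$. Then
$|\varphi|\le1$ and $\varphi(0)=\varepsilon$. We must estimate
$\varepsilon\delta$, so we may assume $\varepsilon>0$. The boundary values
of the functions $t\mapsto\varphi(t\zeta_i)$ define an element of
$L^\infty(\nu)$, which we also call $\varphi$.

We claim that
\begin{equation}\label{claim}
\delta\le\|1-\varphi u\|_{L^2(\nu)}+R^{-1/2}\|u\|_\infty
\qquad\text{for all }u\in L^\infty(\nu).
\end{equation}
First let $u$ be a trigonometric polynomial. Let $\varphi_n^K$ and
$\varphi^K$ be the sums of the terms of degree less than $K$ in
$\varphi_n$ and $\varphi$. Since $\varphi_nE_nu\in\cM_n$,
\[
\dist(h_n,\cM_n)\le\|h_n-\varphi_n^KE_nu\|+\|(\varphi_n-\varphi_n^K)E_nu\|.
\]
For fixed $K$, the polynomials $\varphi_n^K$ converge to $\varphi^K$ in a
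finite-dimensional space, hence in multiplier norm. By Lemma \ref{L:low}
the first term on the right tends to $\|1-\varphi^Ku\|_{L^2(\nu)}$. This in
turn tends to $\|1-\varphi u\|_{L^2(\nu)}$ as $K\to\infty$. The function
$\varphi_n-\varphi_n^K$ lies in the unit ball of $\cH_{\ge K}$, so
Proposition \ref{P:high} applies to the second term. Letting $n\to\infty$
and then $K\to\infty$, we obtain \eqref{claim} for trigonometric
polynomials. The general case follows by taking Fej\'er means on each circle.

Jensen's inequality on each of the $N$ discs gives
$\int\log(1/|\varphi|)\,d\nu\le\log(1/\varepsilon)$. The integrand is
nonnegative, and therefore
\[
\nu\bigl\{|\varphi|\le R^{-1/4}\bigr\}\le\frac{4\log(1/\varepsilon)}{\log R}.
\]
In \eqref{claim} take $u=0$ on this set and $u=1/\varphi$ elsewhere. Then
\begin{equation}\label{twoterms}
\varepsilon\delta\le
\Bigl(\frac{4\varepsilon^2\log(1/\varepsilon)}{\log R}\Bigr)^{1/2}+R^{-1/4}.
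\end{equation}
Since $4\varepsilon^2\log(1/\varepsilon)\le1$ and $\log R\le R^{1/2}$, each
term is at most $(\log R)^{-1/2}$. This gives \eqref{uniform}.
\end{proof}

\begin{remark}\label{R:frostman}
By \eqref{feed}, the first factor in \eqref{uniform} is the norm of the
feedthrough operator $D$ of the colligation attached to $\Pi^{-1}\cM$. The
second is the norm of the projection of $\Pi^*h_n$ onto its state space.
The theorem says that these cannot both be large when $N\mu$ is large. For
the Hardy space, where $N\mu=1$, they can. Indeed, the transfer function
$(\lam^n-w)/(1-\overline w\lam^n)$ gives the values $|w|$ and
$|w|(1-|w|^2)^{1/2}$ for every $n$.
\end{remark}

Let $V\subset\B^d$ be a union of discs $\D\zeta$ with $|\zeta|=1$, and let
$N(V)\in\{1,2,\dots,\infty\}$ be the number of distinct discs. The ball
itself is such a set, and so is its intersection with any homogeneous
variety of positive dimension. Let $\cH_V$ be the space on $V$ with kernel
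$k|_{V\times V}$. We identify it with the closed span of the functions
$k(\cdot,\omega)$, $\omega\in V$, in $\cH$. Restriction to $V$ then becomes
the orthogonal projection onto $\cH_V$.

\begin{theorem}\label{T:main}
Let $k$ be a regular kernel and let $V$ be as above. The following are
equivalent:
\begin{enumerate}
\item $\Mult(\cH_V)$ is hyperreflexive.
\item There is a constant $\kappa$ such that \eqref{hyper} holds for
$\cS=\Mult(\cH_V)$ and all operators $T$ of rank one.
\item $N(V)<\infty$ and $\inf_na_n>0$.
\end{enumerate}
Moreover, any constant as in \textup{(2)} satisfies
\begin{equation}\label{lower}
\kappa\ge\frac14\Bigl(\frac{a_1}d\log\bigl(N(V)\mu\bigr)\Bigr)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
The implication (1) $\Longrightarrow$ (2) is trivial.

\textbf{(2) $\Longrightarrow$ (3):} By Lemma \ref{L:renewal} it suffices to
prove \eqref{lower}. Choose finitely many distinct discs
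$\D\zeta_1,\dots,\D\zeta_N$ in $V$. Since
$k(\cdot,t\zeta_i)=\sum_na_n\overline t^{\,n}\ell_i^n$, the space $\cH_V$
contains all the $\ell_i^n$, and hence all the polynomials \eqref{En}.
Define rank-one operators on $\cH_V$ by
\[
T_nf=f(0)\,h_n .
\]
If a closed subspace $\cM\subset\cH_V$ is invariant under $\Mult(\cH_V)$, then
\[
\cM'=\cM\oplus\cH_V^\perp=\{f\in\cH\colon f|_V\in\cM\}
\]
is an invariant subspace of $\cH$, and
\[
\|(I-P_{\cM})T_nP_{\cM}\|=\|P_{\cM}1\|\dist(h_n,\cM)
=\|P_{\cM'}1\|\dist(h_n,\cM').
\]
So Theorem \ref{T:uniform} gives
\begin{equation}\label{small}
\limsup_n\beta_1(T_n;\Mult(\cH_V))\le2(\log R)^{-1/2}
\qquad(1<R\le N\mu,\ R<\infty).
\end{equation}

Next choose $j$ with $\int|\lam_j|^2d\nu\ge1/d$, and let
$q=\sqrt{a_1}\,\lam_j$. This is a contractive multiplier of $\cH_V$, and
$T_nq=0$. For every multiplier $\varphi$ of $\cH_V$ we have on $V$ the identity
\[
qh_n=M_q(T_n-M_\varphi)1-(T_n-M_\varphi)q .
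\]
Hence $\|P_{\cH_V}(qh_n)\|\le2\|T_n-M_\varphi\|$. Since $E_nq\in\cH_V$,
Lemma \ref{L:low} shows that the left side tends to $\|q\|_{L^2(\nu)}$. Thus
\begin{equation}\label{far}
\liminf_n\dist(T_n,\Mult(\cH_V))\ge\tfrac12(a_1/d)^{1/2}.
\end{equation}
Comparing \eqref{small} with \eqref{far}, and taking the supremum over $N$
and $R$, we obtain \eqref{lower}. (If $N(V)\mu=1$ there is nothing to prove.)

\textbf{(3) $\Longrightarrow$ (1):} We adapt the method of \cite{Dav},
using the subspaces which appeared in Remark \ref{R:frostman}. Let
$V=\bigcup_{i=1}^N\D\zeta_i$. Then $\cH_V$ is the orthogonal sum of the
spaces $\operatorname{span}\{\ell_1^n,\dots,\ell_N^n\}$. For $f$ in the
$n$-th summand, $f(\zeta_i)=\langle f,a_n\ell_i^n\rangle$. The Gram matrix
of the vectors $a_n\ell_i^n$ tends to $\mu^{-1}I_N$, and $\mu<\infty$. It
follows that $f\mapsto(f(t\zeta_i))_{i=1}^N$ is a bounded isomorphism of
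$\cH_V$ onto a closed subspace
\[
\cE=\bigoplus_{n\ge0}t^n\cE_n\subset H^2(\D)^N,
\qquad\cE_n=\C^N\ \text{ for } n\ge n_0 .
\]
Here $\cE_n$ consists of the values at $\zeta_1,\dots,\zeta_N$ of the
homogeneous polynomials of degree $n$, so $\cE_m\cE_n\subset\cE_{m+n}$ under
coordinatewise multiplication. Therefore $\Mult(\cH_V)$ is carried onto
$\cA=\cE\cap(H^\infty)^N$, a weak-$*$ closed subalgebra of $(L^\infty)^N$.
It suffices to show that $\cA$, acting on $\cE$, is hyperreflexive.

Let $T\in\cL(\cE)$ and $\beta=\beta_1(T;\cA)$. Let $S$ be multiplication by
$t$ on $(L^2)^N$. Take polynomials $f,g\in\cE$ and $n>\max(n_0,\deg g)$.
For $|w|<1$ the vector $g_w=\sum_{s\ge0}\overline w^sS^{ns}g\in\cE$ is
orthogonal to $(S^n-w)H^2(\D)^N$, and hence to $\cA(S^n-w)f$. So
\[
|\langle T(S^n-w)f,g_w\rangle|\le\sqrt3\,\beta\|f\|\|g\|\qquad(|w|=\tfrac12).
\]
The inner product is analytic in $w$. Cauchy's estimate for the coefficient
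of $w$ gives
\[
|\langle TS^nf,S^ng\rangle-\langle Tf,g\rangle|\le4\beta\|f\|\|g\|.
\]
Let $\Psi$ be a weak operator cluster point of the Ces\`aro means of
$S^{-n}TP_{\cE}S^n$. It commutes with $S$, so it is multiplication by a
bounded matrix function $[\Psi_{ij}]$. By the last inequality,
\begin{equation}\label{toeplitz}
\|T-P_{\cE}\Psi|_{\cE}\|\le4\beta .
\end{equation}

Suppose that $f\in H^2(\D)^N$, $g\in(L^2)^N$ and $g\perp\cA f$. For
$n\ge n_0$ we have $S^nf\in\cE$ and $P_{\cE}S^ng\perp\cA S^nf$. Hence
\begin{equation}\label{psi}
|\langle\Psi f,g\rangle|\le\beta\|f\|\|g\|.
\end{equation}
Taking $f$ and $g$ supported in different coordinates, we get
$\|\Psi_{ij}\|_\infty\le\beta$ for $i\ne j$. So the diagonal part $\Delta$
of $\Psi$ satisfies $\|\Psi-\Delta\|\le(N-1)\beta$.

Now let $(v_i)\in(L^1)^N$ annihilate $\cA$, with $\sum\|v_i\|_1\le1$. Given
$\eta>0$, write $v_i=f_i\overline{g_i}$, where $f_i$ is outer and
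$|f_i|^2=|v_i|+\eta$. Then $g\perp\cA f$, $\|g\|\le1$ and
$\|f\|^2\le1+N\eta$. From \eqref{psi},
\[
\Bigl|\sum_i\int\Psi_{ii}v_i\Bigr|=|\langle\Delta f,g\rangle|
\le N\beta(1+N\eta)^{1/2}.
\]
By duality, $\dist(\Delta,\cA)\le N\beta$. Together with \eqref{toeplitz}
this yields $\dist(T,\cA)\le(2N+3)\beta$, and (1) follows.
\end{proof}

\begin{corollary}\label{C:main}
\begin{enumerate}
\item $\Mult(H^2_d)$ is hyperreflexive if and only if $d=1$.
\item The multiplier algebra of the Dirichlet space is not hyperreflexive.
More generally, the multiplier algebra of a space $\cH$ with a regular
kernel is hyperreflexive if and only if $d=1$ and $\cH$ is $H^2(\D)$ with
an equivalent norm.
\item If $V$ is the intersection of $\B^d$ with a homogeneous variety of
positive dimension, then $\Mult(H^2_d|_V)$ is hyperreflexive if and only
if $\dim V=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
A homogeneous variety of positive dimension contains only finitely many
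lines through the origin exactly when its dimension is one. Now apply
Theorem \ref{T:main} and \eqref{norm}.
\end{proof}

\begin{remark}
The algebra $\Mult(H^2_\infty)$ is not hyperreflexive either. Form $E_n$ and
$h_n$ in $H^2_2\subset H^2_\infty$. In the proof of Theorem \ref{T:uniform}
write $\varphi_n=\varphi_n'+\varphi_n''$, where
$\varphi_n'(\lam)=\varphi_n(\lam_1,\lam_2,0,\dots)$, and run the argument
with $\varphi_n'$. The only new error term is $\|\varphi_n''E_nu\|$.

As a module over the polynomials in $\lam_1,\lam_2$, the space
$H^2_\infty\ominus H^2_2$ is an orthogonal sum of spaces on $\B^2$ with
kernels $(1-\langle\lam,\omega\rangle)^{-s}$, $s\ge2$. These are Hardy or
weighted Bergman spaces. So the new term is at most $\sup_{\B^2}|E_nu|$,
whose upper limit is at most $N^{-1/2}\|u\|_\infty$ by Lemma \ref{L:row}.
This doubles the last term in \eqref{twoterms}, and \eqref{uniform} holds
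with $3$ in place of $2$. Estimate \eqref{far} holds with $d=2$, by the
same proof. Letting $N\to\infty$ gives the assertion.
\end{remark}

\section{Distance estimates in multiplicity two}\label{S:two}

Estimates with $\beta_r$ in place of $\beta_1$ were studied by Kli\'s and
Ptak \cite{KP} under the name of $r$-hyperreflexivity. We now show that they
hold for all complete Pick spaces as soon as $r\ge2$. No symmetry or
regularity of the kernel is assumed.

\begin{theorem}\label{T:two}
Let $\cH$ be a complete Pick space and let $\cS$ be a weak-$*$ closed
subspace of $\Mult(\cH)$. Then for every $T\in\cL(\cH)$ and $r\ge2$,
\[
\beta_r(T;\cS)\le\dist(T,\cS)\le
\Bigl(1+\frac1{\sqrt{r-1}}\Bigr)\beta_r(T;\cS).
\]
\end{theorem}

\begin{proof}
Only the second inequality needs proof. Write $\beta=\beta_r(T;\cS)$. If a
functional $\Lambda(X)=\sum_{s=1}^r\langle Xx_s,y_s\rangle$ vanishes on
$\cS$, then
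\begin{equation}\label{rankr}
|\Lambda(T)|\le\beta\sum_{s=1}^r\|x_s\|\|y_s\|.
\end{equation}
This follows from \eqref{beta} after the vectors are rescaled so that
$\|x_s\|=\|y_s\|$.

By trace-class duality, $\dist(T,\cS)$ is the supremum of
$|\sum_i\langle Tf_i,g_i\rangle|$ over all sequences with
\begin{equation}\label{annih}
\sum_i\|f_i\|^2\le1,\qquad\sum_i\|g_i\|^2\le1,\qquad
\sum_i\langle Xf_i,g_i\rangle=0\quad(X\in\cS).
\end{equation}
Fix such sequences, and write $f_i=\varphi_if$ as in Corollary
\ref{C:lift}(2). The sums $v_n=\sum_{i\le n}M_{\varphi_i}^*g_i$ converge in
norm to a vector $v$. Multipliers commute, so \eqref{annih} gives
$\langle Xf,v\rangle=0$ for $X\in\cS$.

Fix $n$. Let $\xi_{s,i}$ ($1\le s\le r-1$, $1\le i\le n$) be independent
random variables, uniformly distributed on the unit circle. Put
\[
\psi_s=\sum_{i\le n}\xi_{s,i}\varphi_i,\qquad
y_s=\sum_{i\le n}\xi_{s,i}g_i,\qquad
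w=\frac1{r-1}\sum_{s=1}^{r-1}M_{\psi_s}^*y_s,
\]
and consider the random functional
\[
\Lambda(X)=\frac1{r-1}\sum_{s=1}^{r-1}\langle X(\psi_sf),y_s\rangle
+\langle Xf,v-w\rangle .
\]
For $X\in\cS$ the first part equals $\langle Xf,w\rangle$, so
$\Lambda(X)=\langle Xf,v\rangle=0$. Hence \eqref{rankr} applies:
\begin{equation}\label{random}
|\Lambda(T)|\le\beta\Bigl(\frac1{r-1}\sum_{s=1}^{r-1}\|\psi_sf\|\|y_s\|
+\|w-v_n\|+\|v-v_n\|\Bigr).
\end{equation}

We take expectations. Since $\E\|\psi_sf\|^2\le1$ and $\E\|y_s\|^2\le1$,
the first term in parentheses has expectation at most $1$. Next,
\[
w-v_n=\frac1{r-1}\sum_{s=1}^{r-1}\sum_{i\ne j}
\overline{\xi_{s,i}}\,\xi_{s,j}\,M_{\varphi_i}^*g_j .
\]
The scalar coefficients $\overline{\xi_{s,i}}\xi_{s,j}$ with $i\ne j$ are
orthonormal and have mean zero. So $\E w=v_n$, and Theorem \ref{T:hartz} gives
\[
\E\|w-v_n\|^2\le\frac1{r-1}\sum_j\sum_i\|M_{\varphi_i}^*g_j\|^2
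\le\frac1{r-1}\sum_j\|g_j\|^2\le\frac1{r-1}.
\]
Finally,
$\E\Lambda(T)=\sum_{i\le n}\langle Tf_i,g_i\rangle+\langle Tf,v-v_n\rangle$.
Inserting these facts in \eqref{random} and letting $n\to\infty$, we find
\[
\Bigl|\sum_i\langle Tf_i,g_i\rangle\Bigr|\le\bigl(1+(r-1)^{-1/2}\bigr)\beta,
\]
and the theorem follows.
\end{proof}

\begin{corollary}\label{C:two}
For every complete Pick space $\cH$, the algebra $\Mult(\cH)\otimes I_2$ on
$\cH\otimes\C^2$ is hyperreflexive with constant at most $7/2$.
\end{corollary}

\begin{proof}
Let $T\in\cL(\cH\otimes\C^2)$ and $\beta=\beta_1(T;\Mult(\cH)\otimes I_2)$.
Let $U_1,U_2,U_3$ be the Pauli matrices acting on the second factor. Both
eigenspaces of each $U_j$ are invariant for the algebra, so
$\|T-U_jTU_j\|\le2\beta$. The average $\frac14(T+\sum_jU_jTU_j)$ has the
form $T_0\otimes I_2$, and it lies within $\frac32\beta$ of $T$. Each $U_j$
commutes with the algebra, and therefore
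$\beta_2(T_0;\Mult(\cH))\le\beta$. Theorem \ref{T:two} now gives
$\dist(T_0,\Mult(\cH))\le2\beta$, and the corollary follows.
\end{proof}

\end{document}
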